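# Resistivity of the Kondo model at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the self-energy of the spin-1/2 Kondo model, at any real frequency and temperature, as an absolutely convergent series with an explicit error bound. Each coefficient is a finite combination of eigenvalues of the integrable impurity transfer matrix. The ODE/IM correspondence, taken as an input, gives these eigenvalues as Wronskians of a Schrödinger equation, and the resistivity follows through the whole crossover. Independently of that correspondence, the method reduces the strong coupling expansion to finite algebra at every order. We show that the known $T^4$ and $T^6$ coefficients of the resistivity are incorrect, give their exact values, and obtain the $T^8$ coefficient.

---

The thermodynamics of the Kondo model has been known exactly since the Bethe ansatz solution [1]. The resistivity $\rho$ is harder, because it requires the electron self-energy at real frequency and finite temperature. Nozières found its $T^2$ term [2], and Affleck and Ludwig treated the vicinity of the general infrared (IR) fixed point [3]. The full curve comes from the numerical renormalization group [4].

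The furthest analytic step is due to Lesage and Saleur [5,6]. They wrote the IR hamiltonian as a sum of commuting local charges, and evaluated the resulting multiple integrals up to order $T^6$. Their method was later applied to the interacting resonant level model [7]. Fermi liquid theory has been extended to more channels, magnetic fields and particle-hole asymmetry, but to quadratic order in the transport coefficients [8]. Analytic descriptions of the crossover remain approximate [9]. To our knowledge, [5] has been neither extended nor corrected. An IR expansion also cannot by itself describe temperatures above the Kondo scale.

Our main result is a formula for the self-energy that converges at every temperature, Eqs. (6), (10) and (17). It rests on two observations. At a Matsubara frequency, only finitely many states of the crossed channel contribute. Spin-charge separation then supplies enough analyticity to continue these values to the real axis with a controlled error. The second result is the corrected and extended low temperature expansion (29).

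Two ingredients are taken from earlier work. One is the IR expansion of the impurity operator in local charges [10,5]. The other is the ODE/IM description of its eigenvalues [11,12]. The latter is a published conjecture, tested at weak and strong coupling. We check it further but do not prove it, and use it only to evaluate the coefficients of (10) at arbitrary $T$.

We consider one channel, isotropic exchange and particle-hole symmetry, in the scaling limit. The unfolded s-wave is a right mover $\psi_\mu(x)$, with $v_F=1$, coupled to the impurity by $\lambda\vec S\cdot\vec J(0)$. To first order in the impurity density $n_i$ [3],

$$\Sigma^R(\omega)=-\frac{in_i}{2\pi\nu}\,[1+s(\omega)],\tag{1}$$

where $\nu$ is the density of states per spin and $-s$ is the elastic one-electron S-matrix. The function $s$ is analytic in the upper half plane, where $|s|\le1$ by unitarity. It equals $1$ at the IR fixed point and $-1$ for a decoupled impurity. The Kubo formula, and its analogue for the conductance $G$ of a quantum dot, read

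$$\frac{\rho(0)}{\rho(T)}=\Big\langle\frac{2}{1+\mathrm{Re}\,s}\Big\rangle_T,\qquad \frac{G(T)}{G(0)}=\Big\langle\frac{1+\mathrm{Re}\,s}{2}\Big\rangle_T .\tag{2}$$

Here $\langle\cdot\rangle_T$ is the average over $\omega$ with weight $1/[4T\cosh^2(\omega/2T)]$. We use the scale $T_B$ of [5], for which the zero temperature susceptibility is $1/(2\pi T_B)$, and set $\epsilon=\pi T/T_B$.

Let $\mathcal G$ be the imaginary time propagator from $x'<0$ to $x>0$, and $\mathcal G^0$ its free value. Put $z=e^{-2\pi T(x-x'+i\tau)}$ and $s_n=s(i(2n+1)\pi T)$. The Matsubara sums give

$$\Phi\equiv-\mathcal G/\mathcal G^0=(1-z)\sum_{n\ge0}s_nz^n .\tag{3}$$

We now take $x$ as the time direction. The impurity becomes an operator $\mathbf Z$, the trace of a path ordered exponential around the thermal circle [10,13]. It acts only on the $SU(2)_1$ spin sector, and commutes with $L_0$ and with global rotations. The vacuum is therefore an eigenvector, with eigenvalue $Z_0$.

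The electron factorizes into a free charge operator and the spin field $g$, both of weight $1/4$. The charge factor cancels in $\Phi$. Acting on the vacuum, $g$ creates only the states $L_{-1}^m|\frac14\rangle/m!$. Their squared norms are $a_m=(\frac12)_m/m!$, where $(b)_m=\Gamma(b+m)/\Gamma(b)$. Calling $|m\rangle$ the normalized states, we get

$$\Phi=(1-z)^{1/2}\sum_{m\ge0}a_mt_mz^m,\qquad t_m=-\frac{\langle m|\mathbf Z|m\rangle}{Z_0}.\tag{4}$$

Comparison with (3) yields the finite sum

$$s_n=\sum_{m=0}^na_{n-m}\,a_m\,t_m .\tag{5}$$

This is similar in spirit to the thermal form factor expansions of spin chains [14], but here the sum terminates.

To reach real frequencies, we change variable to $y=z/(z-1)$. The identity $\sum_ma_m\binom mjz^m=a_jz^j(1-z)^{-j-1/2}$ turns (4) into

$$\Phi=\sum_{m\ge0}D_my^m,\qquad D_m=a_m\sum_{k=0}^m(-1)^k\binom mk t_k .\tag{6}$$

We need a bound on $D_m$. Return to the original channel and continue $\tau\to\tau+it$, with $0<\tau<1/T$. Then $z$ covers the plane cut along the positive axis. Together with (3), this shows that $\Phi$ is analytic off $z\in[1,\infty)$, that is, off $y\in[1,\infty)$.

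The thermal trace $\mathrm{Tr}[e^{-(1/T-\tau)\mathcal H}\,O_1\,e^{-\tau\mathcal H}\,O_2^\dagger]$ is a positive hermitian form in $O_1,O_2$. Apply the Cauchy–Schwarz inequality to $O_1=g(x,t)$ and $O_2=g(x',0)$. Each diagonal term has both fields on one side of the impurity. It is therefore the free correlator $(\pi T/\sin\pi T\tau)^{1/2}$, because $\mathbf Z$ then acts on the vacuum. Dividing by the free spin correlator gives

$$|\Phi|^2\le\frac{|1-z|}{2|z|^{1/2}\sin\pi T\tau}\le\frac{|z|^{1/2}\,|1-z|}{|\mathrm{Im}\,z|}.\tag{7}$$

Inside the unit disc, (3) also gives $|\Phi|\le|1-z|/(1-|z|)$.

Now deform the Cauchy integral for $D_m$, $m\ge1$, onto the rays $y=1+\ell e^{\pm i\pi/4}$, $\ell>0$. Outside the wedge between them, these bounds make $\Phi$ bounded as $y\to\infty$ and $O(|1-y|^{-1/4})$ as $y\to1$. The arcs therefore do not contribute. On the rays $z=1+e^{\mp i\pi/4}/\ell$, so $|\Phi|\le2^{1/4}(1+1/\ell)^{1/4}$ and $|y|\ge1+\ell/\sqrt2$. Hence, at every temperature,

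$$|D_m|\le\frac{2^{1/4}}{\pi}\int_0^\infty\frac{(1+1/\ell)^{1/4}\,d\ell}{(1+\ell/\sqrt2)^{m+1}}\le\frac{2^{3/4}\,\Gamma(\frac34)\,\Gamma(m)}{\pi\,\Gamma(m+\frac34)}<m^{-3/4}.\tag{8}$$

The continuation itself is the classical relation between Newton series and Mellin transforms [15]. Set $\zeta=\frac12+i\omega/2\pi T$, so that the Matsubara frequencies are at $\zeta=-n$. Since $s$ is bounded for $\mathrm{Re}\,\zeta<\frac12$, the residue theorem gives

$$\sum_ns_n(-\varrho)^n=\int\frac{d\zeta}{2\pi i}\,\frac{\pi s}{\sin\pi\zeta}\,\varrho^{-\zeta}$$

on any vertical line with $0<\mathrm{Re}\,\zeta<\frac12$. The right side continues the left to all $\varrho>0$. Inverting the transform, with $y=\varrho/(1+\varrho)$, we find

$$s=\frac{\sin\pi\zeta}{\pi}\int_0^1dy\;y^{\zeta-1}(1-y)^{-\zeta}\,\Phi .\tag{9}$$

By (8), we may integrate (6) term by term:

$$\boxed{\,s(\omega)=\sum_{m=0}^\infty\frac{D_m(T)}{m!}\Big(\frac12+\frac{i\omega}{2\pi T}\Big)_m\,}\tag{10}$$

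The terms are $O(m^{\mathrm{Re}\,\zeta-7/4})$. The series thus converges absolutely and locally uniformly for $\mathrm{Im}\,\omega>-\pi T/2$, a region that contains the real axis. For real $\omega$ we have $|(\zeta)_m|/m!\le a_m\cosh^{1/2}(\omega/2T)$, and $a_m\le(\pi m)^{-1/2}$. Stopping at $m=M\geq1$ leaves an error below $4\pi^{-1/2}M^{-1/4}\cosh^{1/2}(\omega/2T)$.

Inserting (10) in (2) gives the resistivity. For the conductance the frequency integral can be done as well. The thermal weight is proportional to $|\Gamma(\zeta)|^4$, and Barnes' first lemma gives $\langle(\zeta)_j(1-\zeta)_k\rangle_T=j!\,k!/(j+k+1)$. Therefore

$$\frac{G(T)}{G(0)}=\frac12+\frac12\sum_{m=0}^\infty\frac{D_m(T)}{m+1},\tag{11}$$

with a truncation error below $\frac23M^{-3/4}$, uniformly in $T$.

We turn to the operator $\mathbf Z$, beginning at low temperature. Let $I_{2k+1}$ be the quantum KdV charges at $c=1$ [10], with their vacuum values subtracted. They are normalized to be $\Delta^{k+1}+\dots$ on a primary of weight $\Delta$. On the spin-1/2 module, the IR expansion is

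$$-\mathbf Z/Z_0\simeq\exp\Big(-\sum_{k\ge0}\gamma_{2k+1}\,\epsilon^{2k+1}I_{2k+1}\Big).\tag{12}$$

The couplings can be read off from the thermodynamics. A magnetic field $H$ replaces the vacuum by a primary of weight $\Delta=-(H/4\pi T)^2$. As $T\to0$ only the leading power of $\Delta$ survives, and the magnetization is $\frac1{2\pi}\sum_k(-1)^k(k+1)\gamma_{2k+1}(H/4T_B)^{2k+1}$. The Bethe ansatz [1] gives

$$\frac1{\sqrt\pi}\sum_{k\ge0}\frac{(-1)^k(2k+1)^{k-1/2}}{k!}\Big(\frac{H}{2\sqrt\pi\,T_B}\Big)^{2k+1},\tag{13}$$

and so

$$\gamma_{2k+1}=\frac{4^{k+1}(2k+1)^{k-1/2}}{\pi^k\,(k+1)!}.\tag{14}$$

In the notation of [5], $u_{2k+1}=\gamma_{2k+1}(2T_B)^{-2k-1}$. The couplings printed there are smaller by a factor $(2k+1)^{k+1/2}$. They would replace (13) by an error function, which has no Kondo logarithms. The anisotropic formula (3.9) of [6] does yield (14) in the isotropic limit. The couplings (14) are thus not new, but they are not the ones used for the resistivity in [5].

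At arbitrary temperature we use the correspondence of Gaiotto, Lee, Vicedo and Wu [11,12], which builds on [16]. Consider

$$\chi''=\big[\kappa^2P(r)+U(r)\big]\chi,\qquad P=re^{2r},\qquad U=\frac3{4r^2}+\sum_{i=1}^m\Big[\frac2{(r-v_i)^2}+\frac{2v_i+1}{r(r-v_i)}\Big],\tag{15}$$

where the $v_i$ and $m$ auxiliary roots $u_i$ solve

$$\sum_{j\ne i}\frac1{u_i-u_j}-\sum_j\frac1{u_i-v_j}=\frac1{2u_i},\qquad\sum_{j\ne i}\frac1{v_i-v_j}-\sum_j\frac1{v_i-u_j}=1 .\tag{16}$$

Let $W[U]$ be the Wronskian, taken at $r>0$, of the two solutions that decay as $r\to+\infty\pm i\pi$. Both are normalized there as $P^{-1/4}\exp(\kappa\int_0^r\sqrt P)$.

The correspondence states that the solutions of (16) label the common eigenvectors $|\alpha\rangle$ of $\mathbf Z$ and the $I_{2k+1}$ at level $m$ of the irreducible Virasoro module $\Delta=\frac14$. It also states that the eigenvalue of $\mathbf Z$ is $Z_\alpha=Z_0W[U_\alpha]/W[0]$. Hence

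$$\boxed{\,t_m=-\sum_\alpha|\langle\alpha|m\rangle|^2\,\frac{W[U_\alpha]}{W[0]},\qquad\kappa=\frac{T_B}{\sqrt\pi\,T}\,}\tag{17}$$

The weights are temperature independent algebraic numbers, found by diagonalizing the local charges on a finite dimensional level.

Because of the null vector $(L_{-2}-L_{-1}^2)|\frac14\rangle$, the levels $m=0,1,2$ are one dimensional. Each of $t_0,t_1,t_2$ is then a single ratio of Wronskians, with $v=-\frac32$ for $m=1$ and $v=-\frac32\pm\frac1{\sqrt2}$ for $m=2$. Level 3 has two states, with $I_3=(105\pm6\sqrt{97})/4$ and weights $\frac12\pm49/(10\sqrt{97})$.

Potentials are matched to eigenvectors by comparing (12) with the WKB expansion

$$\ln\Big(-\frac{Z_\alpha}{Z_0}\Big)\simeq-\frac1\kappa\int_0^\infty\frac{U\,dr}{P^{1/2}}+\frac1{4\kappa^3}\int_0^\infty\frac{U(U+2U_0)\,dr}{P^{3/2}}+\dots\tag{18}$$

Here $U_0=-\frac14-\frac1{4r}-\frac5{16r^2}$, and the integrals are defined at $r=0$ by analytic continuation. For $m=0$ the first integral is $\sqrt\pi$, which fixes $\kappa$ in (17). For $m=0,1,2$ the second gives $I_3=0,\frac94,\frac{27}2$, in agreement with the algebraic result (24) below.

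The weak coupling limit provides another check. When $L=\ln(T/T_B)$ is large, the region $r\approx L$ dominates, and there $U\simeq3/(4L^2)$ for every $m$. Equation (15) reduces to Bessel's equation, whose Stokes multiplier is $2\cos\pi\sqrt U$. This gives $t_m\simeq-1+3\pi^2/(8L^2)$, and so the familiar $\rho(T)/\rho(0)\simeq3\pi^2/(16L^2)$.

Let us now extract the low temperature expansion, using only (4), (9), (12) and (14). Set $\xi=(1+z)/(1-z)=1-2y$ and $X=\xi^2-1$.

The charges annihilate the vacuum, so a product of them acts on $g$ by nested commutators. At order $\epsilon^n$ this produces a local descendant of $g$ of level $n$. Its correlator with $g$, divided by the free one, is periodic in $\tau$. It is also bounded at $z=0,\infty$, has a pole of order at most $n$ at $z=1$, and has parity $(-1)^n$ under $z\to1/z$. The order $\epsilon^n$ of $\Phi$ is therefore a polynomial in $\xi$ of degree at most $n$ and parity $(-1)^n$.

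Two consequences follow. First, $D_m=O(\epsilon^m)$, so (10) is a convergent rearrangement of IR perturbation theory. Second, by (9), only even orders contribute to $\mathrm{Re}\,s$.

On $|m\rangle$ we have $\gamma_1I_1=N\equiv4m+1$. By (4), multiplying $t_m$ by $N$ acts on $\Phi$ as $\xi+2X\partial_\xi$. With $p_j=\prod_{i=0}^{j-1}[N^2-(4i+1)^2]$, induction gives the dictionary between $t_m$ and $\Phi$:

$$p_j\leftrightarrow(4j-1)!!\,X^j,\qquad Np_j\leftrightarrow(4j+1)!!\,\xi X^j .\tag{19}$$

Since $X=-4y(1-y)$, Eq. (9) shows that a term $p_j$ in $t_m$ contributes to $s$ the polynomial

$$\hat p_j=(-1)^j\frac{(4j-1)!!}{(2j)!}\prod_{i=0}^{j-1}\big[w^2+(2i+1)^2\big],\qquad w=\frac{\omega}{\pi T}.\tag{20}$$

Up to order $\epsilon^8$ we need the means of $I_3,I_5,I_7$ in $|m\rangle$, and two covariances. For the means, introduce the boson $J(\sigma)=\sum_nb_ne^{-in\sigma}$, with $[b_n,b_{-n}]=n/2$, $b_0=p$ and $\Delta=p^2$. With a bar denoting the average over $\sigma$, the mode ordered charges are

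$$I=\overline{:f(J)+f_1(J)J'^2+f_2(J)J''^2+c_1J'^4+c_2J'''^2:}\,,\tag{21}$$

with the following entries.

| | $f$ | $f_1$ | $f_2$ | $c_1$ | $c_2$ |
|---|---|---|---|---|---|
| $I_3$ | $J^4-\frac14J^2$ | $1$ | $0$ | $0$ | $0$ |
| $I_5$ | $J^6-\frac58J^4+\frac{23}{192}J^2$ | $10J^2-\frac5{12}$ | $\frac{19}{24}$ | $0$ | $0$ |
| $I_7$ | $J^8-\frac76J^6+\frac{259}{480}J^4-\frac{341}{3456}J^2$ | $42J^4-\frac{21}2J^2+\frac{259}{800}$ | $\frac{371}{30}(J^2-\frac1{24})$ | $-\frac{182}{45}$ | $\frac{127}{225}$ |

To derive the table, note that each density is homogeneous and even in $J$. Modulo total derivatives, this leaves one, two and four unknown coefficients respectively. The lower terms are self-contractions on the cylinder, with $\langle J^2\rangle=-\frac1{24}$, $\langle J'^2\rangle=-\langle JJ''\rangle=\frac1{240}$ and $\langle J''^2\rangle=-\frac1{504}$.

The unknowns are fixed uniquely by two conditions. By $SU(2)$ invariance, $|p=1\rangle$ and $b_{-1}|0\rangle$ have the same eigenvalue. The charges must also commute with $I_3$ on the span of $b_{-1}^2|p\rangle$ and $b_{-2}|p\rangle$, for all $p$. Explicitly,

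$$\begin{aligned}&f(1)=\tfrac12f''(0)+f_1(0)+f_2(0)+c_2,\\&p\,\big[24f_1+120f_2+504c_2-\tfrac12f''''-2f_1''-6f_2''-12c_1\big]=\tfrac12f'''+3f_1'+9f_2',\end{aligned}\tag{22}$$

where the second line is evaluated at $J=p$. As a check, the resulting $f(p)$ agree with the highest weight eigenvalues in Eq. (40) of [10].

The field $g$ creates a coherent state. The contribution of a single charge to $\Phi$ is therefore (21) evaluated on $J=K/2$, where $K=(\xi-\sqrt X\cos\sigma)^{-1}$ is the Poisson kernel. The averages $\overline{K^{n+1}}$ are the Legendre polynomials of degree $n$ in $\xi$, and $K'^2=-K^2+2\xi K^3-K^4$. These give

$$\begin{aligned}&\overline{K'^2}=\tfrac12\xi X,\qquad\overline{K^2K'^2}=\xi(\tfrac12X+\tfrac78X^2),\qquad\overline{K''^2}=\xi(\tfrac12X+\tfrac32X^2),\\&\overline{K^4K'^2}=\xi(\tfrac12X+\tfrac94X^2+\tfrac{33}{16}X^3),\qquad\overline{K'^4}=\xi(\tfrac38X^2+\tfrac9{16}X^3),\\&\overline{K^2K''^2}=\xi(\tfrac12X+\tfrac{33}8X^2+\tfrac{39}8X^3),\qquad\overline{K'''^2}=\xi(\tfrac12X+\tfrac{15}2X^2+\tfrac{45}4X^3).\end{aligned}\tag{23}$$

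Using (19), the means in $|m\rangle$ are

$$\begin{aligned}\langle I_3\rangle&=\tfrac3{160}Np_1,\qquad\langle I_5\rangle=\tfrac{N}{768}\big(5+19p_1+\tfrac{11}{14}p_2\big),\\\langle I_7\rangle&=\tfrac{N}{1382400}\big(-7280+40782\,p_1+7113\,p_2+\tfrac{19519}{286}\,p_3\big).\end{aligned}\tag{24}$$

The covariances $\langle I_3I_3\rangle_c$ and $\langle I_3I_5\rangle_c$ are even polynomials in $N$, of degree at most 6 and 8. They vanish on the one dimensional levels $m=0,1,2$, so both are divisible by $p_3$. Levels 3 and 4 then determine them.

Take $e_0=L_{-1}^m|\frac14\rangle$. Let $e_1$ and $e_2$ be the components of $L_{-1}^{m-3}L_{-3}|\frac14\rangle$ and $L_{-4}|\frac14\rangle$ orthogonal to $e_0$. The Virasoro expressions in Eq. (11) of [10] give, modulo $e_0$:

| $m$ | $I_3e_0$ | $I_5e_0$ | $(e_0,e_0)$ | $(e_1,e_1)$ | $(e_1,e_2)$ |
|---|---|---|---|---|---|
| 3 | $-9e_1$ | $-\frac{825}8e_1$ | $\frac{45}4$ | $\frac3{10}$ | – |
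| 4 | $-36e_1$ | $-\frac{1425}2e_1-\frac{75}2e_2$ | $\frac{315}2$ | $\frac{39}{20}$ | $\frac32$ |

It follows that

$$\langle I_3I_3\rangle_c=\frac{p_3}{985600},\qquad\langle I_3I_5\rangle_c=\frac{95N^2-1755}{1248}\,\langle I_3I_3\rangle_c .\tag{25}$$

The same Virasoro expressions reproduce $\langle I_5\rangle$ of (24) on all the levels $m\le4$, which checks the bosonic computation.

It is convenient to write

$$A=\frac{3\gamma_3}{160}=\frac{3\sqrt3}{20\pi},\qquad B=\frac{\gamma_5}{768}=\frac{5\sqrt5}{72\pi^2},\qquad C=\frac{\gamma_7}{1382400}=\frac{49\sqrt7}{129600\pi^3}.$$

Expanding (12) and using (20), we obtain $\mathrm{Re}\,s=1+r_2\epsilon^2+r_4\epsilon^4+\dots$, with

$$\begin{aligned}r_2&=\tfrac12(1+\hat p_1),\qquad r_4=\tfrac1{24}(1+26\hat p_1+\hat p_2)+A(25\hat p_1+\hat p_2),\\r_6&=\tfrac1{720}(1+651\hat p_1+107\hat p_2+\hat p_3)+\tfrac A6(625\hat p_1+106\hat p_2+\hat p_3)\\&\quad+B\big(5+480\hat p_1+\tfrac{1157}{14}\hat p_2+\tfrac{11}{14}\hat p_3\big)+\tfrac{A^2}2\big(600\hat p_1+105\hat p_2+\tfrac{695}{693}\hat p_3\big).\end{aligned}\tag{26}$$

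With $Q_k=\gamma_kI_k$, the eighth order of $t_m$ is

$$\frac{N^8}{8!}+\frac{N^5\langle Q_3\rangle}{120}+\frac{N^3\langle Q_5\rangle}6+N\langle Q_7\rangle+\frac{N^2\langle Q_3^2\rangle}4+\langle Q_3Q_5\rangle .$$

Only its thermal average enters (2) at this order. Barnes' lemma gives $\langle\hat p_j\rangle_T=-2,\ 56,\ -4752,\ 823680$ for $j=1,\dots,4$. Equivalently, $N^2,N^4,N^6,N^8$ average to $-1,\ 5,\ -61,\ 1385$. Thus

$$\langle r_8\rangle_T=\tfrac{277}{8064}+\tfrac{241}{20}A+\tfrac{8425}{42}B+\tfrac{2750}7A^2+\tfrac{11250}7AB+120932\,C .\tag{27}$$

The remaining averages in (2) need only $\langle w^{2j}\rangle_T=\frac13,\frac7{15},\frac{31}{21},\frac{127}{15}$ for $j=1,\dots,4$. The coefficients of $\epsilon^{2j}$ in $\rho(0)/\rho(T)$ are

$$\begin{aligned}\sigma_1&=\tfrac14,\qquad\sigma_2=\tfrac1{120}-3A,\qquad\sigma_3=-\tfrac{65}{4032}+A+\tfrac{425}{14}B+\tfrac{150}7A^2,\\\sigma_4&=-\tfrac{781}{22400}+\tfrac{3683}{1680}A-\tfrac{1175}{42}B-\tfrac{550}7A^2-\tfrac{5625}7AB-60466\,C .\end{aligned}\tag{28}$$

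Inverting this series, we arrive at

$$\boxed{\begin{aligned}\frac{\rho(T)}{\rho(0)}={}&1-\frac{\epsilon^2}4+\Big(\frac{13}{240}+\frac{9\sqrt3}{20\pi}\Big)\epsilon^4+\Big(\frac{47}{10080}-\frac{3\sqrt3}{8\pi}-\frac{1458+2125\sqrt5}{1008\pi^2}\Big)\epsilon^6\\&+\Big(\frac{187}{6400}-\frac{991\sqrt3}{5600\pi}+\frac{1161}{175\pi^2}+\frac{18125\sqrt5}{6048\pi^2}+\frac{1875\sqrt{15}}{224\pi^3}+\frac{1481417\sqrt7}{64800\pi^3}\Big)\epsilon^8+\dots\end{aligned}}\tag{29}$$

In decimals, this is $1-0.25\,\epsilon^2+0.3023\,\epsilon^4-0.8263\,\epsilon^6+4.279\,\epsilon^8$. The values in [5] are $0.1019$ and $-0.0511$ for the $\epsilon^4$ and $\epsilon^6$ coefficients.

The origin of the difference can be tested directly. The couplings printed in [5] correspond to $A=1/(20\pi)$ and $B=1/(360\pi^2)$. With these values, (26) reproduces the even orders of the fourth order self-energy of [5]. Equation (28) then reproduces its $T^4$ coefficient and the first two terms of its $T^6$ coefficient. For the third term we get $-139/(1008\pi^2)$ instead of $-159/(1008\pi^2)$. We cannot trace this last discrepancy, since the sixth order self-energy is not displayed there.

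The line shape at $T=0$ gives separate support to the corrected values. With $\Omega=\omega/T_B$, our results imply

$$\tfrac12(1+\mathrm{Re}\,s)=1-\tfrac38\Omega^2+0.272\,\Omega^4-0.224\,\Omega^6+0.194\,\Omega^8+\dots$$

Frota's fit to renormalization group spectra [17], taken with the same curvature, is $\mathrm{Re}\,(1-i\Omega)^{-1/2}$. Its corresponding coefficients are $0.273$, $-0.226$ and $0.196$. The couplings of [5] would give $0.126$ for the first of these.

It was suggested in [5] that the expansion of $\rho$ in $T^2$ converges. The successive ratios of the coefficients in (29) have magnitudes $1.2$, $2.7$ and $5.2$, which points instead to an asymptotic series, although we have not proved this. The convergence of (10) does not depend on the answer. Our error bounds use only unitarity and spin-charge separation, and they decrease slowly. We have not evaluated the series numerically.

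The derivation of (10) also applies to $k$ channels and any impurity spin. The weight of $g$ becomes $\Delta=3/(4k+8)$, so that $a_m=(2\Delta)_m/m!$ in (6) and $D_m=O(m^{\Delta-1})$. The series again converges on the real axis. Its first coefficient says that the S-matrix at $\omega=i\pi T$ is the ratio of the eigenvalues of $\mathbf Z$ on the spin-1/2 primary and on the vacuum. This extends the fixed point formula of Affleck and Ludwig [3] to the entire flow.

---

[1] N. Andrei, K. Furuya and J. H. Lowenstein, Rev. Mod. Phys. **55**, 331 (1983); A. M. Tsvelick and P. B. Wiegmann, Adv. Phys. **32**, 453 (1983).

[2] P. Nozières, J. Low Temp. Phys. **17**, 31 (1974).

[3] I. Affleck and A. W. W. Ludwig, Phys. Rev. B **48**, 7297 (1993).

[4] T. A. Costi, A. C. Hewson and V. Zlatić, J. Phys.: Condens. Matter **6**, 2519 (1994).

[5] F. Lesage and H. Saleur, *Strong coupling resistivity in the Kondo model*, cond-mat/9811172. All comparisons refer to this preprint.

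[6] F. Lesage and H. Saleur, cond-mat/9812045.

[7] E. Boulat and H. Saleur, cond-mat/0703545.

[8] M. Hanl, A. Weichselbaum, J. von Delft and M. Kiselev, Phys. Rev. B **89**, 195131 (2014); C. Mora *et al.*, arXiv:1409.3451; A. Oguri and A. C. Hewson, arXiv:1709.06385.

[9] For a recent example, see V. Yu. Irkhin, arXiv:2610.13666.

[10] V. V. Bazhanov, S. L. Lukyanov and A. B. Zamolodchikov, Commun. Math. Phys. **177**, 381 (1996), hep-th/9412229.

[11] D. Gaiotto, J. H. Lee and J. Wu, JHEP **04** (2021) 268, arXiv:2003.06694.

[12] D. Gaiotto, J. H. Lee, B. Vicedo and J. Wu, JHEP **01** (2022) 175, arXiv:2010.07325.

[13] P. Fendley and H. Saleur, cond-mat/9506104; C. Bachas and M. Gaberdiel, JHEP **11** (2004) 065.

[14] F. Göhmann *et al.*, arXiv:1708.04062.

[15] P. Flajolet and R. Sedgewick, Theor. Comput. Sci. **144**, 101 (1995).

[16] V. V. Bazhanov, S. L. Lukyanov and A. B. Zamolodchikov, hep-th/0307108.

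[17] H. O. Frota, Phys. Rev. B **45**, 1096 (1992).
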